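# Short proofs of the theorems on fully Mackey complete Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guirao, Martínez-Cervantes and Rodríguez characterized fully Mazur and fully Mackey complete Banach spaces. We prove both characterizations by one short argument. We then give simpler proofs of the other three theorems of their paper, including the example under the Continuum Hypothesis. All statements are proved at full strength.

## 1. Results

Let $X$ be a real Banach space. In a dual space, topological terms refer to the weak\* topology unless the norm is mentioned. A *disc* is a nonempty absolutely convex compact set. For a subspace $Y\subset X^*$ put
$$|x|_Y=\sup\{|y(x)| : y\in Y,\ \|y\|\le 1\}.$$
The subspace $Y$ is *norming* if $|\cdot|_Y$ is an equivalent norm on $X$; it is then dense. We call $Y$ *admissible* if it is norming and norm-closed. The Mackey topology $\mu(X,Y)$ is the topology of uniform convergence on the discs contained in $Y$.

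- $X$ is *fully Mackey complete* if $(X,\mu(X,Y))$ is complete for every admissible $Y$.
- $X$ is *fully Mazur* if every sequentially continuous linear functional on every admissible $Y$ is continuous.
- $X$ has *Efremov's property* $(\mathcal E)$ if every point in the closure of a bounded convex set $C\subset X^*$ is the limit of a sequence in $C$.

### Previously known results

Bonet and Cascales [2] showed that a space containing $\ell_1(\mathfrak c)$ is not fully Mackey complete. Guirao and Montesinos [5] showed the same for $\ell_1(\Gamma)$ with $\Gamma$ uncountable. Guirao, Montesinos and Zizler [6] proved that a space with Fréchet–Urysohn dual ball is fully Mazur, and that fully Mazur spaces are fully Mackey complete.

The strongest results I know are the following, all from Guirao, Martínez-Cervantes and Rodríguez [4]. Theorem A is the central one.

**Theorem A** ([4, Theorems 3.3 and 3.5]).

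1. *$X$ is fully Mazur if and only if, for every admissible $Y$, every $z\in X^*$ is the limit of a sequence in $Y$.*
2. *$X$ is fully Mackey complete if and only if, for every admissible $Y$ and every $z\in X^*\setminus Y$, there is a disc $K\subset Y+\mathbb Rz$ with $z\in\overline{K\cap Y}$.*

**Theorem B** ([4, Theorem 4.1]). *Let $T$ be a countably compact space, let $\infty\in T$, and let $\varphi:T\to X$ satisfy $\varphi(\infty)=0$. Suppose that*
$$Y=\{y\in X^*: y\circ\varphi\text{ is continuous}\}$$
*is admissible. Suppose also that, for some $z\in X^*$ and $\varepsilon>0$, the set $D=\{t: z(\varphi(t))>\varepsilon\}$ meets every $G_\delta$-set containing $\infty$. Then $X$ is not fully Mackey complete.*

**Corollary** ([4, Corollaries 3.4 and 4.3]).
$$(\mathcal E)\ \Rightarrow\ \text{fully Mazur}\ \Rightarrow\ \text{fully Mackey complete}\ \Rightarrow\ \text{no subspace isomorphic to }\ell_1(\omega_1).$$

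**Theorem C** ([4, Theorem 4.5]). *If $X^*$ is fully Mackey complete, then $X$ is sequentially dense in $X^{**}$.*

An *almost disjoint family* $\mathcal F$ is an infinite family of infinite subsets of $\mathbb N$ with pairwise finite intersections. Let
$$K_{\mathcal F}=\mathbb N\cup\{u_A:A\in\mathcal F\}\cup\{\infty\}$$
be the Stone space of the algebra generated by $\mathcal F$ and the finite sets. The points of $\mathbb N$ are isolated and form a dense set, and each $A\cup\{u_A\}$ is clopen. In particular, the space $\ell_1(\mathbb N)$ of measures carried by $\mathbb N$ is admissible in $C(K_{\mathcal F})^*$.

**Theorem D** ([4, Theorem 4.10]). *Under the Continuum Hypothesis there is a maximal almost disjoint family $\mathcal F$ such that*

1. *no sequence in $\ell_1(\mathbb N)$ converges to $\delta_\infty$;*
2. *$C(K_{\mathcal F})$ is not fully Mackey complete.*

The dual ball of every space $C(K_{\mathcal F})$ is sequential [8, Theorem 3.2]. This is what makes Theorem D interesting, but our proof does not use it.

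### What is new

The contribution is the proofs. I know of no later simplification of [4], so I compare with that paper.

- **Theorem A.** One argument replaces two. As in [4], we pass between a functional and its kernel. A single division, $u_\alpha\mapsto u_\alpha/f(u_\alpha)$, then replaces both the analysis of sequences and the extraction of subnets with convergent coefficients. No bidual is needed.
- **Theorem B.** We choose exact common zeros. This removes the nested neighbourhoods, their closures and the $\varepsilon/n$ estimates. The Corollary follows without a theorem on passing to subspaces.
- **Theorem C.** A metrizability remark replaces Rosenthal's $\ell_1$-theorem, the exclusion of $\ell_1(\omega_1)$, and the theorem that $\ell_1\subset X$ implies $\ell_1(\omega_1)\subset X^*$.
- **Theorem D.** Each new set is obtained by deleting one tail from each old set, so signed measures need no extra estimates. Maximality needs no verification. The same metrizability remark replaces the sequentiality theorem of [8] and the results on property $(\mathcal E')$.

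## 2. Preliminaries

Besides basic functional analysis, we use two classical theorems. Both are also used in [4].

**Grothendieck's completeness theorem** [7, §21.9]. For a dense subspace $Z\subset X^*$, the space $(X,\mu(X,Z))$ is complete if and only if every linear functional on $Z$ that is continuous on each disc in $Z$ is continuous.

**Eberlein's theorem** [7, §24.2], used only for Theorem C. A weakly closed subset of a Banach space is weakly compact if each of its sequences has a weak cluster point in the space.

We also need three known elementary facts, which we prove. For the first two, compare [6, Proposition 10 and Lemma 11].

**(F1)** *A null sequence $(u_n)$ in a norm-closed subspace $Z\subset X^*$ lies in a disc contained in $Z$.*

The sequence is bounded. The operator $\ell_1\to Z$, $a\mapsto\sum a_nu_n$, is the adjoint of $x\mapsto(u_n(x))_n\in c_0$. It therefore maps the unit ball onto such a disc.

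**(F2)** *If $Z$ is admissible and a linear $f:Z\to\mathbb R$ is bounded but not weak\* continuous, then $Y=\ker f$ is admissible.*

Clearly $Y$ is norm-closed. Let $\hat x\in Z^*$ be evaluation at $x$. As $Z$ is norming, $\hat X$ is norm-closed in $Z^*$, so $d=\operatorname{dist}(f,\hat X)>0$. Fix $z\in Z$ with $f(z)=1$. Given $x\in X$, put $r=\|\hat x-z(x)f\|$. Then $d\,|z(x)|\le r$. Since $u-f(u)z\in Y$ for all $u\in Z$, we also have $r\le(1+\|f\|\|z\|)\,|x|_Y$. Hence
$$|x|_Z\le r+|z(x)|\,\|f\|\le(1+\|f\|/d)(1+\|f\|\|z\|)\,|x|_Y .$$

**(F3)** *A compact subset of a norm-separable subspace $Z\subset X^*$ is metrizable.*

Take $(u_n)$ norm-dense in $Z$, and $x_n\in B_X$ with $u_n(x_n)\ge\|u_n\|/2$. The countably many $x_n$ separate the points of $Z$.

## 3. Proof of Theorem A

We treat both parts at once. A *test net* of a subspace $Z\subset X^*$ means

- for part 1, a null sequence in $Z$;
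- for part 2, a null net that lies in a disc contained in $Z$.

Call a linear $f:Z\to\mathbb R$ *tame* if it tends to $0$ along every test net. In part 1 this means that $f$ is sequentially continuous. In part 2 it means that $f$ is continuous on each disc $K\subset Z$, because $K-K=2K$.

Both parts assert that the following conditions are equivalent.

> **(a)** Every tame functional on an admissible subspace is continuous.
>
> **(b)** If $Y$ is admissible and $z\notin Y$, then $z+Y$ contains a test net of $Y+\mathbb Rz$.

Indeed, (a) is the left-hand side, by definition in part 1 and by Grothendieck's theorem in part 2. Condition (b) is the right-hand side: $y_\alpha\to z$ if and only if $z-y_\alpha\to0$, and if one of these nets lies in a disc $K$, the other lies in the disc $K+[-1,1]z$.

The key observation is
$$f\text{ is not tame}\iff f^{-1}(1)\text{ contains a test net}.\tag{1}$$
The implication $\Leftarrow$ is trivial. If $f$ is not tame, some test net satisfies $|f(u_\alpha)|\ge\varepsilon>0$ on a cofinal set of indices. On that set, $u_\alpha/f(u_\alpha)$ is a test net in $f^{-1}(1)$; in part 2, the disc $K$ is replaced by $\varepsilon^{-1}K$.

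**(a)⇒(b).** The functional $f(y+\lambda z)=\lambda$ on the admissible space $Y+\mathbb Rz$ is discontinuous, because $Y$ is dense. So it is not tame, and by (1) the set $f^{-1}(1)=z+Y$ contains a test net.

**(b)⇒(a).** Let $f$ be tame on an admissible $Z$. By (F1), norm-null sequences are test nets, so $f$ is bounded. If $f$ were discontinuous, $\ker f$ would be admissible by (F2). By (b), its coset $f^{-1}(1)$ would contain a test net of $Z$, contradicting (1). ∎

## 4. Proofs of Theorem B and the Corollary

**Proof of Theorem B.** The argument is an interchange of limits in the manner of Grothendieck [3]. Write $u[t]$ for $u(\varphi(t))$. For $y\in Y$, the set $\{t:y[t]=0\}$ is a $G_\delta$-set containing $\infty$. Therefore
$$\text{any countably many members of }Y\text{ have a common zero in }D.\tag{2}$$
In particular $z\notin Y$.

Suppose that $X$ is fully Mackey complete. Theorem A gives a disc $K\subset Y+\mathbb Rz$ with $z\in\overline{K\cap Y}$. Using (2) and this closure property alternately, choose $t_n\in D$ and $y_n\in K\cap Y$ with
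$$y_i[t_n]=0\quad(i<n),\qquad y_n[t_j]>\varepsilon\quad(j\le n).$$
Let $t$ be a cluster point of $(t_n)$, and let $u=y+\lambda z\in K$, with $y\in Y$, be a cluster point of $(y_n)$.

At a common zero $s\in D$ of $y,y_1,y_2,\dots$ we have $0=u[s]=\lambda z[s]$. So $\lambda=0$ and $u\in Y$. As $u[t_j]\ge\varepsilon$ for all $j$, continuity gives $u[t]\ge\varepsilon$. But continuity also gives $y_i[t]=0$ for all $i$, whence $u[t]=0$. This is a contradiction. ∎

**Proof of the Corollary.** If $Y$ is norming, the closure of $Y\cap B_{X^*}$ contains a ball about $0$, by the bipolar theorem. So $(\mathcal E)$ implies the condition in Theorem A(1).

By (F1), a linear functional on an admissible subspace that is continuous on discs is sequentially continuous. Grothendieck's theorem now gives the second implication.

For the third, let $E\subset X$ be isomorphic to $\ell_1(\Gamma)$, with $\Gamma$ uncountable and basis $(e_\gamma)$. Let $T=\Gamma\cup\{\infty\}$ be the one-point compactification of the discrete set $\Gamma$. Put $\varphi(\gamma)=e_\gamma$ and $\varphi(\infty)=0$. Take $z\in X^*$ with $z(e_\gamma)=1$ for all $\gamma$, and $\varepsilon=1/2$. Then $D=\Gamma$ meets every $G_\delta$-set containing $\infty$, since such sets are co-countable. The space
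$$Y=\{y\in X^*:(y(e_\gamma))_\gamma\in c_0(\Gamma)\}$$
is norm-closed. To apply Theorem B, it remains to check that $Y$ is norming.

Since $Y\supset E^\perp$, we have $\operatorname{dist}(x,E)\le|x|_Y$. Since $c_0(\Gamma)$ norms $\ell_1(\Gamma)$, the Hahn–Banach theorem gives a constant $C$ with $\|e\|\le C|e|_Y$ on $E$. For $x\in X$ and $e\in E$,
$$\|x\|\le\|x-e\|+C|e|_Y\le(1+C)\|x-e\|+C|x|_Y .$$
Taking the infimum over $e$ gives $\|x\|\le(1+2C)|x|_Y$. ∎

## 5. Proof of Theorem C

Let $z\in X^{**}\setminus X$. Since $X$ is admissible in $X^{**}$, Theorem A gives a disc $K\subset X+\mathbb Rz$ with $z\in\overline{K\cap X}$. Thus $K\cap X$ is weakly closed in $X$ but not weakly compact. By Eberlein's theorem it contains a sequence $(x_n)$ with no weak cluster point in $X$. Take a cluster point $u=x+\lambda z\in K$, with $x\in X$. Necessarily $\lambda\ne0$.

Let $E\subset X$ be the norm-closed span of the $x_n$. We have $u\in E^{\perp\perp}$ and $E^{\perp\perp}\cap X=E$. So the compact closure of $\{x_n:n\in\mathbb N\}$ lies in
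$$E^{\perp\perp}\cap(X+\mathbb Ru)=E+\mathbb Ru,$$
and it is metrizable by (F3). Hence some subsequence $(x_{n_k})$ converges to $u$, and $(x_{n_k}-x)/\lambda\to z$. ∎

## 6. Proof of Theorem D

Regard elements of $\ell_1(\mathbb N)$ as signed measures on $\mathbb N$. Say that a sequence $(\nu_n)$ in $\ell_1(\mathbb N)$ *escapes* an almost disjoint family $\mathcal G$ if
$$\nu_n(\mathbb N)\to1,\qquad\nu_n(A)\to0\quad\text{whenever }A\text{ is finite or }A\in\mathcal G.$$

**Lemma.** *If $(\nu_n)$ escapes a countable almost disjoint family $\mathcal G$, there is an infinite set $B$, almost disjoint from every member of $\mathcal G$, with $\nu_n(B)\not\to0$.*

*Proof.* List $\mathcal G$ without repetition as $A_1,A_2,\dots$. We choose integers $0=m_0<m_1<m_2<\cdots$ and put
$$B_k=\mathbb N\setminus\bigcup_{1\le i<k}\{j\in A_i:j>m_i\},\qquad B=\bigcap_{k\ge1}B_k .$$
Suppose that $m_0,\dots,m_{k-1}$ are chosen. The indicator of $B_k$ differs from $1-\sum_{i<k}1_{A_i}$ at finitely many points, so $\nu_n(B_k)\to1$. Choose $n_k\ge k$ and then $m_k>m_{k-1}$ with
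$$\nu_{n_k}(B_k)>\tfrac34,\qquad\sum_{j>m_k}|\nu_{n_k}(\{j\})|<\tfrac14 .$$
The sets $B$ and $B_k$ agree up to $m_k$, so $\nu_{n_k}(B)>1/2$ for every $k$. Thus $\nu_n(B)\not\to0$, and in particular $B$ is infinite. Finally, $B\cap A_k$ has no element above $m_k$. ∎

**Part 1.** We diagonalize as in [1] and [4]. By the Continuum Hypothesis, the sequences in $\ell_1(\mathbb N)$ can be listed in order type $\omega_1$. Start with any countable almost disjoint family $\mathcal F_0$. If the $\alpha$-th sequence escapes $\mathcal F_\alpha$, let $\mathcal F_{\alpha+1}=\mathcal F_\alpha\cup\{B\}$, with $B$ from the Lemma. Otherwise let $\mathcal F_{\alpha+1}=\mathcal F_\alpha$. Take unions at limit stages. Each $\mathcal F_\alpha$ with $\alpha<\omega_1$ is countable, and the $\alpha$-th sequence does not escape $\mathcal F_{\alpha+1}$.

By Zorn's lemma, extend $\bigcup_{\alpha<\omega_1}\mathcal F_\alpha$ to a maximal almost disjoint family $\mathcal F$. No sequence escapes $\mathcal F$. But a sequence in $\ell_1(\mathbb N)$ converging to $\delta_\infty$ would escape $\mathcal F$: test it on the constant $1$, on the indicators of finite subsets of $\mathbb N$, and on the indicators of the sets $A\cup\{u_A\}$.

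**Part 2.** If $C(K_{\mathcal F})$ were fully Mackey complete, Theorem A would give a disc $K\subset\ell_1(\mathbb N)+\mathbb R\delta_\infty$ with $\delta_\infty\in\overline{K\cap\ell_1(\mathbb N)}$. By (F3), $K$ is metrizable. So a sequence in $\ell_1(\mathbb N)$ would converge to $\delta_\infty$, contradicting part 1. ∎
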